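\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\FMT}{\mathrm{FMT}}

\title[The kurtosis threshold]{The Kurtosis Threshold in the Fourth Moment Theorem for Homogeneous Sums}
\author{Claude}
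\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nourdin, Peccati, Poly, and Simone proved that the fourth moment theorem holds for homogeneous sums of every order $d\ge2$ in i.i.d.\ standardized variables with $\Ex[X^3]=0$ and $\Ex[X^4]\ge3$. They left open the kurtosis threshold $r_d$ below which it fails. We show that the optimal constant in their theorem is $2$: the fourth moment theorem holds at all orders if and only if $\Ex[X^4]\ge2$. More precisely, $r_2=2$ and $1+1.785/d\le r_d\le 1+2/d$ for every $d$. Without any assumption on the third moment, every law with a finite fourth moment and at least three points in its support satisfies the fourth moment theorem at all sufficiently high orders. For free random variables we find the threshold exactly at every order: it is $3/2$ for $d=2$, $6/5$ for $d=3$, and $1$ for $d\ge4$. The proofs rest on an expansion of the fourth moment into nonnegative terms, a spectral identity, and a Lindeberg replacement that rules out influential variables at the critical kurtosis.
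\end{abstract}

\maketitle

\section{Introduction}

Let $X,X_1,X_2,\ldots$ be i.i.d.\ random variables with mean $0$, variance $1$, and finite fourth moment, and write $\gamma:=\Ex[X^3]$ and $m:=\Ex[X^4]$. Let $\cQ_d$ be the set of all real polynomials
\begin{equation}\label{eq:Q}
Q(\bm x)=\sum_{|S|=d}a_S\prod_{i\in S}x_i\qquad\text{with}\qquad\sum_{|S|=d}a_S^2=1,
\end{equation}
where $S$ ranges over the $d$-element subsets of $[n]=\{1,\ldots,n\}$ and $n$ is arbitrary. The \emph{homogeneous sum} $Q(\bm X)=Q(X_1,\ldots,X_n)$ has mean $0$ and variance $1$. Its fourth cumulant is
\[
\kappa(Q):=\Ex[Q(\bm X)^4]-3 .
\]

\begin{definition}\label{def:fmt}
Let $d\ge2$. We say that $X$ satisfies the \emph{fourth moment theorem at order $d$}, abbreviated $\FMT(d)$, if for every sequence $Q_n\in\cQ_d$ with $\kappa(Q_n)\to0$ we have $Q_n(\bm X)\stackrel{D}{\to}N(0,1)$.
\end{definition}

The reverse implication, that asymptotic normality forces $\kappa(Q_n)\to0$, always holds (Lemma \ref{lem:ui}). So under $\FMT(d)$ a single number decides whether a homogeneous sum is close to Gaussian.

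Nualart and Peccati \cite{NuPe} proved that the Gaussian law satisfies $\FMT(d)$ for every $d$. For a general law, de Jong's theorem \cite{dJ87,dJ90} gives asymptotic normality under the extra hypothesis that no single variable is influential. D\"obler and Krokowski \cite{DK} showed that for Rademacher variables this hypothesis cannot be dropped. Nourdin, Peccati, Poly, and Simone \cite{NPPS} showed that it can be dropped when $\gamma=0$ and $m\ge3$. They also showed that, for $\gamma=0$, the validity of $\FMT(d)$ is governed by a threshold $r_d\le3$ for $m$, and they left its value open. Three examples indicate what is involved.

\begin{enumerate}
\item The monomial $X_1\cdots X_d$ has fourth moment $m^d$. This equals $3$ when $m=3^{1/d}$, which leads to the lower bound $r_d\ge3^{1/d}$.

\item The star $X_1(X_2+\cdots+X_{n+1})/\sqrt n$ converges to the normal variance mixture $N(0,X_1^2)$, and its fourth cumulant tends to $3\vr[X^2]$. Thus an influential variable with many weak neighbors raises the fourth moment, unless $X$ is Rademacher.

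\item If $H$ is an $N\times N$ Hadamard matrix, then $N^{-1}\sum_{\alpha,\beta}H_{\alpha\beta}X_\alpha X_{N+\beta}$ has fourth cumulant
\[
\frac{6(m-2)}{N}+\frac{(m-3)^2}{N^2};
\]
see \eqref{eq:hadamard}. For $m<2$ and large $N$ this is negative, so it can cancel the positive cumulant of an independent non-Gaussian summand.
\end{enumerate}

Bhattacharya, Das, Mukherjee, and Mukherjee \cite{BDMM} proved that no such cancellation occurs when $d=2$ and the coefficients form the adjacency matrix of a graph with a growing number of edges. In that case the fourth moment criterion is valid for every law. Other results for nonnegative coefficients appear in \cite{Ath,MM}, and the possible limit laws for arbitrary coefficients are described in \cite{HMP}. For arbitrary coefficients, however, we know of no value $m<3$ and no order $d$ at which $\FMT(d)$ had been established. This leaves the question: \emph{How small can the kurtosis be before the fourth moment theorem fails?} We show that example (3) is extremal for quadratic forms, and that the threshold tends to $1$ as the order grows.

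\subsection{The Kurtosis Threshold}

For $d\ge2$, let $t_d>1$ be the solution of
\begin{equation}\label{eq:td}
t^{\lfloor d/2\rfloor}+t^{\lceil d/2\rceil}=\tfrac52 .
\end{equation}

\begin{theorem}\label{thm:threshold}
Suppose $\gamma=0$. For each $d\ge2$ there is a number $r_d$, depending only on $d$, such that $\FMT(d)$ holds if $m>r_d$ and fails if $m<r_d$. Moreover:
\begin{enumerate}
\item $r_2=2$, and $X$ satisfies $\FMT(d)$ for every $d\ge2$ if and only if $m\ge2$.
\item For every $d\ge2$,
\[
1+\frac{8\log(5/4)}{d}\ \le\ 4t_d-3\ \le\ r_d\ \le\ 1+\frac2d ,
\]
and $\FMT(d)$ also holds when $m=1+2/d$.
\item The limit of $d(r_d-1)$ as $d\to\infty$ exists. It lies in $[8\log(5/4),2]\subset[1.785,2]$.
\end{enumerate}
\end{theorem}

The existence of $r_d$ is due to \cite{NPPS}; we include the short proof. Part (1) is the optimal form of the main theorem of that paper. For $d\ge3$ we do not determine $r_d$ exactly, but the two bounds in part (2) are close:
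\[
\begin{array}{c|ccccc}
d&2&3&4&5&10\\ \hline
\text{lower bound}&2&1.633&1.472&1.371&1.182\\
\text{upper bound}&2&1.667&1.5&1.4&1.2
\end{array}
\]

\subsection{Skewed Variables and Rates of Convergence}

Theorem \ref{thm:threshold} is deduced from a result that makes no assumption on $\gamma$. Define
\begin{equation}\label{eq:nu}
\nu:=\Ex[(X^2-1-\gamma X)^2]=m-1-\gamma^2,\qquad\nu_d:=\frac{4+\gamma^2}{2d}.
\end{equation}
Thus $\nu=\vr[X^2]$ when $\gamma=0$, and $\nu=0$ exactly when $X$ takes only two values. Let $d_W$ denote the Wasserstein distance and let $Z\sim N(0,1)$.

\begin{theorem}\label{thm:main}
Let $d\ge2$.
\begin{enumerate}
\item If $\nu\ge\nu_d$, then $\FMT(d)$ holds. In fact, every $Q\in\cQ_d$ satisfies $\kappa(Q)\ge0$ and
\[
d_W(Q(\bm X),Z)\le
\begin{cases}
C\,\kappa(Q)^{1/2}&\text{if }\nu>\nu_d,\\
C\,\kappa(Q)^{1/16}&\text{if }\nu=\nu_d,
\end{cases}
\]
where $C$ depends only on $d$ and the law of $X$.
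\item If $m<4t_d-3$, then $\FMT(d)$ fails.
\end{enumerate}
\end{theorem}

In particular, a law that is not supported on two points satisfies $\FMT(d)$ for all $d\ge\max\{2,(4+\gamma^2)/(2\nu)\}$. Some dependence on $\gamma$ in part (1) is unavoidable (Example \ref{ex:pentagon}).

The proof of part (1) is given in Section \ref{sec:main}. It has one parallel with \cite{BDMM}, and it carries one idea of that paper from graphs to signed coefficients of any order.
\begin{itemize}
\item In \cite{BDMM} the fourth cumulant is written, up to a negligible error, as a sum of nonnegative terms. The term that detects high-degree vertices is weighted by $\vr[X^2]$. We obtain an exact identity of this kind (Proposition \ref{prop:identity}), in which the term that detects influential variables is weighted by $\nu-\nu_d$.
\item In \cite{BDMM} the high-degree vertices keep their own law, while the remaining variables are replaced by Gaussians. This shows that a high-degree vertex produces a variance mixture, as in example (2). We use this replacement at $\nu=\nu_d$, where the weight $\nu-\nu_d$ vanishes and the identity no longer controls the influences directly.
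\end{itemize}

\begin{remark}
The proof in \cite{NPPS} expands the fourth moment around the Gaussian law in powers of $m-3$, which is why it needs $m\ge3$. We expand around the two-point law instead. The two-point term is handled by the spectral method of Ledoux \cite{Led} and Azmoodeh, Campese, and Poly \cite{ACP}. That method was brought to discrete settings in \cite{DK,DP18,Zh}, and Lemma \ref{lem:spectral} is a computation of the same kind as those in these papers. In the Rademacher bounds of \cite{DK,Zh} the influence term is treated as an error. The point here is that its exact coefficient is of order $1/d$, so that it is outweighed by the next term of the expansion.
\end{remark}

\subsection{The Free Threshold}

The same question was raised in \cite{NPPS} for free random variables. Let $U,U_1,U_2,\ldots$ be freely independent, identically distributed, self-adjoint elements of a tracial $W^*$-probability space $(\mathcal A,\varphi)$, with $\varphi(U)=0$ and $\varphi(U^2)=1$. Call $f:[n]^d\to\R$ \emph{admissible} if it is symmetric, vanishes when two arguments coincide, and satisfies $\sum f^2=1$. Set
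\[
Q_f(\bm U):=\sum_{i_1,\ldots,i_d}f(i_1,\ldots,i_d)\,U_{i_1}\cdots U_{i_d}.
\]
We say that $U$ satisfies the \emph{free fourth moment theorem at order $d$} if, for admissible $f_n$, the condition $\varphi(Q_{f_n}(\bm U)^4)\to2$ implies that $Q_{f_n}(\bm U)$ converges in moments to the standard semicircular law. This was proved for semicircular $U$ in \cite{KNPS}, and for $\varphi(U^4)\ge2$ in \cite{NPPS}. Here we find the threshold at every order.

\begin{theorem}\label{thm:free}
Let $s_2=3/2$, $s_3=6/5$, and $s_d=1$ for $d\ge4$. The free fourth moment theorem at order $d$ holds if $\varphi(U^4)>s_d$ and fails if $\varphi(U^4)<s_d$.
\end{theorem}

Since $\varphi(U^4)\ge1$, with equality only for the symmetric Bernoulli law, every other law satisfies the free fourth moment theorem at all orders $d\ge4$.

\subsection{Notation}

For a multilinear polynomial $F$, let $\|F\|$ be the Euclidean norm of its coefficients. For a random variable, $\|\cdot\|_q$ is the $L^q$ norm. For $Q$ as in \eqref{eq:Q} and $T\subseteq[n]$, put
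\[
\partial_TQ:=\sum_{S\supseteq T}a_S\prod_{i\in S\setminus T}x_i,\qquad I_T:=\|\partial_TQ\|^2 .
\]
The number $I_i:=I_{\{i\}}$ is the \emph{influence} of the $i$-th variable, and $\sum_iI_i=d$. For each $i$ we write
\[
Q=A_i+x_iB_i,\qquad B_i=\partial_{\{i\}}Q,
\]
where neither $A_i$ nor $B_i$ involves $x_i$. The notation $a\lesssim b$ means $a\le Cb$, where $C$ depends only on $d$ and the law of $X$.

\subsection*{Organization}
Section \ref{sec:examples} applies the results to some specific laws. Theorem \ref{thm:main}(1) is proved in Section \ref{sec:main}, and Theorems \ref{thm:main}(2) and \ref{thm:threshold} in Section \ref{sec:lower}. Section \ref{sec:free} treats the free case, and Section \ref{sec:open} lists what remains open. Three standard estimates are proved in Appendix \ref{sec:appendix}.

\section{Examples}\label{sec:examples}

For several familiar laws, Theorem \ref{thm:threshold} identifies every order at which the fourth moment theorem holds.

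\begin{example}[Symmetric laws]
\leavevmode
\begin{itemize}
\item The semicircle law has $m=2$. It satisfies $\FMT(d)$ for all $d\ge2$.
\item The uniform law on $[-\sqrt3,\sqrt3]$ has $m=9/5$, which lies between $5/3$ and $2$. It satisfies $\FMT(d)$ if and only if $d\ge3$.
\item The arcsine law and the uniform law on three equally spaced points both have $m=3/2$. Since $r_3\ge 4t_3-3=2\sqrt{11}-5>3/2$, they satisfy $\FMT(d)$ if and only if $d\ge4$.
\end{itemize}
The first and third items use the critical case $m=1+2/d$.
\end{example}

Next we consider a family with nonzero third moment.

\begin{example}[Binomial laws]
Let $X$ be a standardized $\mathrm{Bin}(2,p)$ variable and $q=1-p$. Then $m=1/(2pq)$ and $\gamma^2=m-2$, so $\nu=1$. By Theorem \ref{thm:main}, $\FMT(d)$ holds for all $d\ge1+1/(4pq)$.
\end{example}

The last example shows that the hypothesis $\gamma=0$ cannot be removed from Theorem \ref{thm:threshold}(1).

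\begin{example}[The pentagon]\label{ex:pentagon}
Let $X_i=(\eta_i-p)/\sqrt{pq}$, where the $\eta_i$ are i.i.d.\ $\mathrm{Bernoulli}(p)$, so that $m=1/(pq)-3$. For distinct $i,j\in[5]$, let $\sigma_{ij}=1$ if $i-j\equiv\pm1\pmod5$ and $\sigma_{ij}=-1$ otherwise. Each row of $\sigma$ sums to zero, so
\[
\sum_{i<j}\sigma_{ij}X_iX_j=\frac1{pq}\sum_{i<j}\sigma_{ij}\eta_i\eta_j .
\]
The last sum equals $\pm1$ if exactly two or three of the $\eta_i$ are $1$, and it equals $0$ otherwise. The first event has probability $10p^2q^2$. Hence the normalized quadratic form has fourth moment $1/(10p^2q^2)=(m+3)^2/10$. By Lemma \ref{lem:fail} below, $\FMT(2)$ fails for every two-point law with $m<\sqrt{30}-3\approx2.477$.
\end{example}

\section{Proof of Theorem \ref{thm:main}(1)}\label{sec:main}

Let $Y$ be the mean zero random variable whose two values are the roots of $y^2=1+\gamma y$. Then
\[
\Ex[Y^2]=1,\qquad\Ex[Y^3]=\gamma,\qquad\Ex[Y^4]=1+\gamma^2=m-\nu .
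\]
Let $\bm Y$ and $\bm Z$ be vectors of independent copies of $Y$ and $Z$. The proof has four steps.
\begin{enumerate}
\item We expand $\Ex[Q(\bm X)^4]$ in powers of $\nu$, with constant term $\Ex[Q(\bm Y)^4]$ (Section \ref{sec:expansion}).
\item We show that $\Ex[Q(\bm Y)^4]$ falls short of $3$ by at most $\nu_d$ times the linear coefficient. This makes $\kappa(Q)$ a sum of nonnegative terms when $\nu\ge\nu_d$ (Section \ref{sec:spectral}).
\item At $\nu=\nu_d$ we bound the influences by a Gaussian replacement (Section \ref{sec:hubs}).
\item We conclude with a de Jong-type estimate (Section \ref{sec:complete}).
\end{enumerate}

\subsection{Expansion Around the Two-Point Law}\label{sec:expansion}

\begin{lemma}\label{lem:expansion}
For every multilinear polynomial $Q$,
\begin{equation}\label{eq:expansion}
\Ex[Q(\bm X)^4]=\sum_{T\subseteq[n]}\nu^{|T|}\,\Ex[\partial_TQ(\bm Y)^4].
\end{equation}
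\end{lemma}

\begin{proof}
The first three moments of $X$ and $Y$ agree, and the fourth moments differ by $\nu$. So for real $a,b$,
\[
\Ex[(a+bX)^4]=\Ex[(a+bY)^4]+\nu b^4 .
\]
Apply this to the coordinates $1,\ldots,n$ in turn, conditionally on the others. Each application either replaces $X_i$ by $Y_i$, or differentiates in $x_i$ and contributes a factor $\nu$.
\end{proof}

\subsection{A Spectral Identity}\label{sec:spectral}

In the definitions below and in Lemma \ref{lem:spectral}, $d\ge1$ is arbitrary and polynomials are evaluated at $\bm X$. Put $\xi_i:=X_i^2-1-\gamma X_i$. The variables $1,X_i,\xi_i$ are orthogonal, and $\Ex[\xi_i^2]=\nu$. Give them the weights $0,1,2$, respectively. Give a product $\prod_{i\le n}\phi_i$, with $\phi_i\in\{1,X_i,\xi_i\}$, the sum of the weights of its factors. Distinct products are orthogonal. (If $\nu=0$, the products containing some $\xi_i$ vanish and are discarded.) Since
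\[
\prod_{i\in S}X_i\prod_{i\in S'}X_i=\prod_{i\in S\triangle S'}X_i\prod_{i\in S\cap S'}(1+\gamma X_i+\xi_i),
\]
the square of $Q\in\cQ_d$ is a linear combination of products of weight at most $2d$. Let $w_j$ be the squared $L^2$ norm of its component of weight $j$. Then $w_0=1$ and $\sum_jw_j=\Ex[Q^4]$. Define
\begin{equation}\label{eq:DB}
\cD_X:=\sum_{j=1}^{2d}(2d-j)w_j\ge0,\qquad\cB_X:=\sum_i\Ex[B_i^4],\qquad\Gamma:=\sum_iB_i^2\Big(1+\frac\gamma2X_i\Big).
\end{equation}
We write $\cD_Y$ and $\cB_Y$ for the same quantities with $Y$ in place of $X$.

\begin{lemma}\label{lem:spectral}
For every $Q\in\cQ_d$,
\begin{equation}\label{eq:spectral}
3\cD_X=2d\,\big(\Ex[Q^4]-3\big)+(4+\gamma^2-2\nu)\,\cB_X .
\end{equation}
Moreover, $\Ex[\Gamma]=d$ and $\vr[\Gamma]\le\frac d2\cD_X$.
\end{lemma}

\begin{proof}
Let $L_i$ be the linear operator that multiplies each product by the weight of its $i$-th factor, and let $L=\sum_iL_i$. We have
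\[
Q^2=(A_i^2+B_i^2)+(2A_iB_i+\gamma B_i^2)X_i+B_i^2\xi_i ,
\]
and therefore
\begin{equation}\label{eq:Li}
L_iQ^2=(2A_iB_i+\gamma B_i^2)X_i+2B_i^2\xi_i=2Q\,X_iB_i-B_i^2(2+\gamma X_i).
\end{equation}
Since $A_i$ and $B_i$ are independent of $X_i$, the first expression in \eqref{eq:Li} gives
\[
\Ex[Q^2\,LQ^2]=4\sum_i\Ex[A_i^2B_i^2+\gamma A_iB_i^3]+(\gamma^2+2\nu)\cB_X .
\]
By homogeneity, $\sum_iX_iB_i=dQ$. Multiplying by $Q^3$ and taking expectations gives
\[
d\,\Ex[Q^4]=3\sum_i\Ex[A_i^2B_i^2+\gamma A_iB_i^3]+m\,\cB_X .
\]
We eliminate the common sum and use $m=1+\gamma^2+\nu$ to get
\[
3\,\Ex[Q^2\,LQ^2]=4d\,\Ex[Q^4]-(4+\gamma^2-2\nu)\cB_X .
\]
Since $\cD_X=2d(\Ex[Q^4]-1)-\Ex[Q^2\,LQ^2]$, this proves \eqref{eq:spectral}.

Summing the second expression in \eqref{eq:Li} over $i$ shows that $2\Gamma=(2d-L)Q^2$. Hence $\Ex[\Gamma]=d$ and $4\vr[\Gamma]=\sum_{j\ge1}(2d-j)^2w_j\le2d\,\cD_X$.
\end{proof}

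The two lemmas combine into the main identity.

\begin{proposition}\label{prop:identity}
For every $Q\in\cQ_d$,
\begin{equation}\label{eq:identity}
\kappa(Q)=\frac3{2d}\,\cD_Y+(\nu-\nu_d)\,\cB_Y+\sum_{|T|\ge2}\nu^{|T|}\,\Ex[\partial_TQ(\bm Y)^4].
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:spectral} to the law of $Y$, which has third moment $\gamma$ and whose parameter $\nu$ is zero. This gives
\[
\Ex[Q(\bm Y)^4]-3=\frac3{2d}\cD_Y-\nu_d\,\cB_Y .
\]
Substitute this for the term $T=\emptyset$ in \eqref{eq:expansion}. The terms with $|T|=1$ add up to $\nu\cB_Y$.
\end{proof}

\subsection{Influential Variables at the Critical Kurtosis}\label{sec:hubs}

When $\nu=\nu_d$, the middle term of \eqref{eq:identity} disappears. The last term still shows that no \emph{pair} of variables is influential when $\kappa(Q)$ is small. So an influential variable could only interact with many weak ones, as in the star. We replace these by Gaussians and show that the resulting fluctuation of the conditional variance is detected by $\cD_Y$.

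We need two facts about homogeneous multilinear polynomials $F,G$ of positive degrees in Gaussian variables:
\begin{equation}\label{eq:gauss}
\Ex[F(\bm Z)^2G(\bm Z)^2]\ge\|F\|^2\|G\|^2,\qquad\Ex[G(\bm Z)^4]\ge3\|G\|^4 .
\end{equation}
The first holds because the squares of any two multiple Wiener--It\^o integrals have nonnegative covariance \cite{NR}. The second is classical, and it also follows from \eqref{eq:spectral} with $\gamma=0$ and $\nu=2$.

\begin{proposition}\label{prop:hub}
Let $d\ge2$ and $Q\in\cQ_d$. For every $i$,
\[
I_i^2\lesssim\cD_Y^{1/2}+\max_{j\ne i}I_{\{i,j\}}^{1/2}.
\]
\end{proposition}

\begin{proof}
Fix $i$, and write $A=A_i$, $B=B_i$, and $\delta=\max_{j\ne i}I_{\{i,j\}}^{1/2}$. Note that $\|B\|^2=I_i$ and $\|A\|^2=1-I_i$. We estimate
\begin{equation}\label{eq:cov}
\Delta:=\cov\big(Q(\bm Y)^2,B(\bm Y)^2\big)=\Ex[A(\bm Y)^2B(\bm Y)^2]+\Ex[B(\bm Y)^4]-I_i
\end{equation}
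from both sides.

The polynomial $B$ has degree $d-1$, so $B(\bm Y)^2$ only has components of weight at most $2d-2$. Let $w_j$ refer to $Q(\bm Y)^2$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:moments},
\begin{equation}\label{eq:covupper}
\Delta\le\Big(\sum_{j=1}^{2d-2}w_j\Big)^{1/2}\|B(\bm Y)\|_4^2\lesssim\cD_Y^{1/2}.
\end{equation}

For the lower bound, let $F$ be either $A$ or $B$. In $\Ex[F(\bm Y)^2B(\bm Y)^2]$ we replace the variables $Y_j$, $j\ne i$, by $Z_j$, one at a time. At step $j$, write $F=F_0+x_jF_1$ and $B=G_0+x_jG_1$, where $F_0,F_1,G_0,G_1$ do not involve $x_j$. Then
\[
\|F_0\|,\|G_0\|\le1,\qquad\|F_1\|\le I_j^{1/2}\le1,\qquad\|G_1\|=I_{\{i,j\}}^{1/2}\le\min\{\delta,I_j^{1/2}\}.
\]
The first two moments of $Y_j$ and $Z_j$ agree. So only the coefficients of $x_j^3$ and $x_j^4$ in $F^2B^2$ contribute to the change in the expectation. These coefficients are
\[
2F_0F_1G_1^2+2F_1^2G_0G_1\qquad\text{and}\qquad F_1^2G_1^2 .
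\]
Apply H\"older's inequality and Lemma \ref{lem:moments} to the mixed vector of $Y$'s and $Z$'s. The change at step $j$ is then at most a constant times
\[
\|F_1\|\|G_1\|^2+\|F_1\|^2\|G_1\|+\|F_1\|^2\|G_1\|^2\le3\delta I_j .
\]
Since $\sum_jI_j=d$, the total change is $\lesssim\delta$. By \eqref{eq:cov} and \eqref{eq:gauss},
\[
\Delta\ge(1-I_i)I_i+3I_i^2-I_i-C\delta=2I_i^2-C\delta .
\]
Comparing this with \eqref{eq:covupper} finishes the proof.
\end{proof}

\subsection{Completing the Proof of Theorem \ref{thm:main}(1)}\label{sec:complete}

Suppose $\nu\ge\nu_d$, let $Q\in\cQ_d$, and write $\kappa=\kappa(Q)$. Every term in \eqref{eq:identity} is nonnegative, so $\kappa\ge0$. Since $d_W(Q(\bm X),Z)\le2$, we may assume $\kappa\le1$. By Lemma \ref{lem:stein},
\begin{equation}\label{eq:stein}
d_W(Q(\bm X),Z)\lesssim\kappa^{1/2}+\Big(\sum_iI_i^2\Big)^{1/2}.
\end{equation}

If $\nu>\nu_d$, then Jensen's inequality and \eqref{eq:identity} give $\sum_iI_i^2\le\cB_Y\le\kappa/(\nu-\nu_d)$. This proves the first bound.

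If $\nu=\nu_d$, then \eqref{eq:identity} gives $\cD_Y\lesssim\kappa$ and
\[
I_{\{i,j\}}^2\le\Ex[\partial_{\{i,j\}}Q(\bm Y)^4]\le\kappa/\nu_d^2\qquad(i\ne j).
\]
Proposition \ref{prop:hub} now yields $\max_iI_i\lesssim\kappa^{1/8}$. Hence $\sum_iI_i^2\le d\max_iI_i\lesssim\kappa^{1/8}$, and the second bound follows from \eqref{eq:stein}. \qed

\section{Proofs of Theorem \ref{thm:main}(2) and Theorem \ref{thm:threshold}}\label{sec:lower}

We first observe that one polynomial with negative fourth cumulant is enough to break the fourth moment theorem. Interpolation arguments of this kind also appear in \cite{DK,NPPS}.

\begin{lemma}\label{lem:fail}
Let $d\ge2$. If $\kappa(Q)<0$ for some $Q\in\cQ_d$, then $\FMT(d)$ fails.
\end{lemma}

\begin{proof}
Let $Q'=\prod_{l=1}^d(y_l+y_l')/\sqrt2$, in variables that do not occur in $Q$. Its fourth moment is $((m+3)/2)^d\ge4$, so $\kappa(Q')>0$. The polynomial $Q_\theta=(\cos\theta)Q+(\sin\theta)Q'$ belongs to $\cQ_d$, and
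\[
\kappa(Q_\theta)=\kappa(Q)\cos^4\theta+\kappa(Q')\sin^4\theta .
\]
This vanishes for some $\theta\in(0,\pi/2)$. If $Q_\theta(\bm X)$ were Gaussian, then $Q(\bm X)$ would be Gaussian by Cram\'er's decomposition theorem, contrary to $\kappa(Q)<0$. So the constant sequence $Q_\theta$ violates $\FMT(d)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(2)}

We use a recursion of Golay--Rudin--Shapiro type to build homogeneous sums with small fourth moment. Let $R_1=x_1$, and let
\[
R_{\ell+1}=\frac{x+y}2R_\ell+\frac{x-y}2R_\ell',
\]
where $R_\ell'$ is a copy of $R_\ell$ in new variables and $x,y$ are two further new variables. Then $R_\ell\in\cQ_\ell$. Put $t=(m+3)/4$.

\begin{lemma}\label{lem:gadget}
For $\ell\ge1$ we have $\mu_\ell:=\Ex[R_\ell(\bm X)^4]=4t^\ell-3$.
\end{lemma}

\begin{proof}
Let $u=(X_1+X_2)/2$ and $v=(X_1-X_2)/2$. Then $\Ex[u^4]=\Ex[v^4]=(m+3)/8$ and $\Ex[u^2v^2]=(m-1)/8$. The variables $R_\ell(\bm X)$ and $R'_\ell(\bm X)$ are independent with mean $0$ and variance $1$. Therefore
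\[
\mu_{\ell+1}=\frac{m+3}4\mu_\ell+\frac{3(m-1)}4,\qquad\text{that is,}\qquad\mu_{\ell+1}+3=t(\mu_\ell+3).
\]
Since $\mu_1+3=4t$, the claim follows.
\end{proof}

Now let $k=\lfloor d/2\rfloor$ and $\ell=\lceil d/2\rceil$. Let $N$ be a power of $2$, and let $H$ be an $N\times N$ Hadamard matrix, so that $H_{\alpha\beta}=\pm1$ and $H^\top H=NI$. Take copies $V_1,\ldots,V_N$ of $R_k$ and $V_1',\ldots,V_N'$ of $R_\ell$, on pairwise disjoint sets of variables. Define
\[
Q=\frac1N\sum_{\alpha,\beta=1}^NH_{\alpha\beta}V_\alpha V'_\beta\in\cQ_d .
\]
Evaluate at $\bm X$ and put $\bm z=H\bm V'/N$. Then $Q=\sum_\alpha z_\alpha V_\alpha$, and so
\[
\Ex[Q^4\mid\bm V']=3|\bm z|^4+(\mu_k-3)\sum_\alpha z_\alpha^4 .
\]
Since $|\bm z|^2=|\bm V'|^2/N$, we have $\Ex[|\bm z|^4]=1+(\mu_\ell-1)/N$. Also $\Ex[z_\alpha^4]=3/N^2+(\mu_\ell-3)/N^3$. Hence
\begin{equation}\label{eq:hadamard}
\kappa(Q)=\frac{3(\mu_k+\mu_\ell-4)}N+\frac{(\mu_k-3)(\mu_\ell-3)}{N^2}.
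\end{equation}
If $m<4t_d-3$, then $t<t_d$. By \eqref{eq:td} and Lemma \ref{lem:gadget}, $\mu_k+\mu_\ell=4(t^k+t^\ell)-6<4$. So $\kappa(Q)<0$ for large $N$, and Lemma \ref{lem:fail} applies. \qed

\subsection{Proof of Theorem \ref{thm:threshold}}

Let $\gamma=0$. Then $Y$ is Rademacher, $\nu=m-1$, and $\nu_d=2/d$. Every $m\ge1$ is the fourth moment of a symmetric standardized law, for instance one supported on $\{0,\pm\sqrt m\}$. By Lemma \ref{lem:expansion}, $\Ex[Q(\bm X)^4]=M_Q(m)$, where
\[
M_Q(m):=\sum_T(m-1)^{|T|}\,\Ex[\partial_TQ(\bm Y)^4]
\]
is continuous and increasing on $[1,\infty)$. Define
\[
r_d:=\sup\{m\ge1:\ M_Q(m)<3\text{ for some }Q\in\cQ_d\}.
\]
Proposition \ref{prop:identity} gives $r_d\le1+2/d$, and \eqref{eq:hadamard} gives $r_d\ge4t_d-3$.

If $m<r_d$, then $M_Q(m)<3$ for some $Q\in\cQ_d$, and $\FMT(d)$ fails by Lemma \ref{lem:fail}. Now let $m>r_d$. By continuity, $M_Q(r_d)\ge3$ for every $Q\in\cQ_d$. Therefore
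\[
\kappa(Q)\ge M_Q(m)-M_Q(r_d)\ge(m-r_d)\cB_Y\ge(m-r_d)\sum_iI_i^2 ,
\]
and $\FMT(d)$ follows from Lemma \ref{lem:stein}.

\smallskip
\noindent\emph{Parts (1) and (2).} By Theorem \ref{thm:main}(1), $\FMT(d)$ holds whenever $m\ge1+2/d$. In particular, it holds for all $d\ge2$ when $m\ge2$. Since $t_2=5/4$, the two bounds on $r_2$ both equal $2$, and $\FMT(2)$ fails for $m<2$. This proves (1).

For (2) it remains to check that $t_d\ge1+s$, where $s=2\log(5/4)/d$. If $d=2k$, then $2(1+s)^k\le2e^{ds/2}=5/2$. If $d=2k+1$, then
\[
(1+s)^k+(1+s)^{k+1}=2(1+s)^k(1+s/2)\le2e^{ds/2}=5/2 .
\]
In both cases \eqref{eq:td} gives $t_d\ge1+s$.

\smallskip
\noindent\emph{Part (3).} Fix $k\ge2$ and $m'\in(1,r_k)$, and choose $P\in\cQ_k$ with $M_P(m')<3$. For $d\ge k$, write $d=k\ell+j$ with $0\le j<k$. Let $X$ be symmetric, with fourth moment $4t-3$, where $t=((m'+3)/4)^{k/d}$.

Substitute copies of $R_\ell$, on disjoint sets of variables, for the variables of $P$. Multiply the result by a copy of $R_j$ in new variables, where $R_0=1$ and $\mu_0=1$. This gives a polynomial $Q\in\cQ_d$. The variable $R_\ell(\bm X)$ is symmetric, and $\mu_\ell=4t^\ell-3\le m'$ because $\ell\le d/k$. Hence
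\[
\Ex[Q(\bm X)^4]=M_P(\mu_\ell)\,\mu_j\le M_P(m')\,(4t^k-3).
\]
As $d\to\infty$ we have $t\to1$, so the right side is eventually less than $3$. Thus $r_d\ge4t-3$ for large $d$. Letting $d\to\infty$ and then $m'\uparrow r_k$, we obtain
\[
\liminf_{d\to\infty}d(r_d-1)\ge4k\log\Big(1+\frac{r_k-1}4\Big)\ge k(r_k-1)-\frac1{2k}.
\]
The last step uses $\log(1+x)\ge x-x^2/2$ and $r_k-1\le2/k$. Taking the upper limit in $k$ shows that the limit exists, and part (2) locates it. \qed

\section{Proof of Theorem \ref{thm:free}}\label{sec:free}

In this section $m:=\varphi(U^4)$, and $\bm S$ is a free family of standard semicircular variables. We use two known results, valid for admissible kernels $f_n$ of a fixed order $d\ge2$.
\begin{itemize}
\item \cite{KNPS} If $\varphi(Q_{f_n}(\bm S)^4)\to2$, then $Q_{f_n}(\bm S)$ converges in moments to the standard semicircular law.
\item \cite{DN} If $\max_k\sum_uf_n(k,u)^2\to0$, where $u$ ranges over $(d-1)$-tuples, then $\varphi(Q_{f_n}(\bm U)^p)-\varphi(Q_{f_n}(\bm S)^p)\to0$ for every integer $p\ge1$.
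\end{itemize}

Fix an admissible $f$. For $0\le r\le d$ and $u,v\in[n]^{d-r}$, put
\[
g_r(u,v):=\sum_{w\in[n]^r}f(u,w)f(v,w).
\]
For $0\le r\le d-1$, put
\[
c_r:=\sum_{u,v}g_r(u,v)^2,\qquad e_r:=\sum_{u,v:\ u_1=v_1}g_r(u,v)^2 .
\]
Note that $c_0=1$. Finally, let $\mathcal C:=\sum_{r=1}^{d-1}c_r$ and $\mathcal E:=\sum_{r=0}^{d-1}e_r$. The following formula is equivalent to one in \cite{NPPS}. We include a direct proof.

\begin{lemma}\label{lem:freeformula}
$\varphi(Q_f(\bm U)^4)=2+\mathcal C+(m-2)\mathcal E$.
\end{lemma}

\begin{proof}
For $0\le r\le d$ and $h=d-r$, let
\[
G_r=\sum_{u,v}g_r(u,v)\,U_{u_h}\cdots U_{u_1}U_{v_1}\cdots U_{v_h}.
\]
Then $G_0=Q_f(\bm U)^2$ and $G_d=1$. For $r<d$, write $U_{u_1}^2=(U_{u_1}^2-1)+1$ in the terms with $u_1=v_1$. This gives $G_r=G_r'+G_r''+G_{r+1}$. Here $G_r'$ collects the terms with $u_1\ne v_1$, and $G_r''$ collects those with middle factor $U_{u_1}^2-1$.

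The words in $G_r'$ and $G_r''$ are products of centered factors in which neighboring factors have different indices. Their lengths are $2h$ and $2h-1$, respectively. By freeness, such words are orthogonal to $1$, and two of them are orthogonal if their index sequences differ. The squared norm of a word is the product of the squared norms of its factors. Since $\varphi((U^2-1)^2)=m-1$, we get
\[
\varphi(Q_f(\bm U)^4)=1+\sum_{r=0}^{d-1}\big[(c_r-e_r)+(m-1)e_r\big],
\]
which is the claimed formula.
\end{proof}

The threshold is therefore determined by the largest possible value of $\mathcal E/\mathcal C$.

\begin{lemma}\label{lem:freeineq}
Let $\lambda_2=2$, $\lambda_3=5/4$, and $\lambda_d=1$ for $d\ge4$. Then $\mathcal E\le\lambda_d\,\mathcal C$. For $d\in\{2,3\}$, equality holds for the kernel $f_*$ that equals $1/\sqrt{d!}$ on the permutations of $(1,\ldots,d)$ and $0$ elsewhere.
\end{lemma}

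\begin{proof}
View $f$ as a matrix $F$ with rows indexed by $[n]^{d-r}$ and columns indexed by $[n]^r$. Then $c_r=\tr((FF^\top)^2)=\tr((F^\top F)^2)$. The same observation applies to each slice $f(k,\cdot)$. By the symmetry of $f$, it follows that
\begin{equation}\label{eq:sym}
c_r=c_{d-r}\quad(1\le r\le d-1),\qquad e_r=e_{d-1-r}\quad(0\le r\le d-1).
\end{equation}

Let $h=d-r\ge1$. The function $g_r(u,v)$ is symmetric in the entries of $u$, and also in the entries of $v$. It vanishes if $u$ or $v$ has a repeated entry. Hence
\[
h^2e_r=\sum_{u,v}\#\{(a,b):u_a=v_b\}\,g_r(u,v)^2\le h\,c_r ,
\]
that is,
\begin{equation}\label{eq:er}
e_r\le\frac{c_r}{d-r}.
\end{equation}
Equality holds in \eqref{eq:er} for $f_*$, because then $g_r(u,v)\ne0$ only if $v$ is a rearrangement of $u$.

We now combine \eqref{eq:sym} and \eqref{eq:er}. For $d=2$ we get $\mathcal E=2e_1\le2c_1=2\mathcal C$. For $d=3$ we get $\mathcal E=2e_2+e_1\le\frac52c_1=\frac54\mathcal C$. Both are equalities for $f_*$. For $d\ge4$ we have
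\[
e_0=e_{d-1}\le c_{d-1}=c_1,\qquad e_1=e_{d-2}\le\frac{c_{d-2}}2,\qquad e_r\le\frac{c_r}2\quad(2\le r\le d-2).
\]
Therefore $\mathcal E\le c_1+c_{d-1}+\frac12c_{d-2}+\frac12\sum_{r=2}^{d-2}c_r\le\mathcal C$.
\end{proof}

\begin{proof}[Completing the Proof of Theorem \ref{thm:free}]
Note that $s_d=2-1/\lambda_d$. Suppose first that $m>s_d$. By Lemmas \ref{lem:freeformula} and \ref{lem:freeineq},
\[
\varphi(Q_f(\bm U)^4)-2\ge\min\{1,\lambda_d(m-s_d)\}\,\mathcal C .
\]
So $\varphi(Q_{f_n}(\bm U)^4)\to2$ forces $\mathcal C\to0$. Then $\varphi(Q_{f_n}(\bm S)^4)=2+\mathcal C\to2$, and
\[
\max_k\Big(\sum_uf_n(k,u)^2\Big)^2\le e_{d-1}\le\mathcal C\to0 .
\]
The two results quoted above show that $Q_{f_n}(\bm U)$ converges to the standard semicircular law.

Now suppose that $m<s_d$, which requires $d\in\{2,3\}$. Let $\kappa_p$ denote the $p$-th free cumulant. The two lemmas show that $P:=Q_{f_*}(\bm U)$ has $\kappa_4(P)=\varphi(P^4)-2<0$. Cram\'er's theorem has no free analogue, so we use the sixth cumulant in its place.

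Let $f_n$ be the admissible kernel that is a positive constant on the tuples in $[n]^d$ with distinct entries. It differs by $o(1)$ in $\ell^2$ from the $d$-th tensor power of the unit vector $n^{-1/2}(1,\ldots,1)$. The Wigner integral of this tensor power is $S^2-1$ for $d=2$ and $S^3-2S$ for $d=3$, where $S$ is standard semicircular. Moreover, a Wigner integral of order $d$ has operator norm at most $d+1$ times the $L^2$ norm of its kernel; see \cite{BS} for both facts. Together with \cite{DN}, this shows that $Q_{f_n}(\bm U)$ converges in moments to $S^2-1$ or $S^3-2S$.

The first limit has $\kappa_4=\kappa_6=1$. The second is symmetric with even moments $1,4,34,\ldots$, so it has $\kappa_4=2$ and $\kappa_6=17$. Thus we may fix $n$ such that $P':=Q_{f_n}(\bm U)$ has $\kappa_4(P')>0$ and $\kappa_6(P')>0$.

Let $P_1,\ldots,P_N$ be copies of $P$, built on sets of variables that are disjoint from each other and from those of $P'$. Choose $\alpha>0$ with $N\alpha^4\kappa_4(P)=-\kappa_4(P')$, and put $W=P'+\alpha(P_1+\cdots+P_N)$. Free cumulants are additive over free summands, so
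\[
\kappa_4(W)=0,\qquad\kappa_6(W)=\kappa_6(P')+N\alpha^6\kappa_6(P)=\kappa_6(P')+O(N^{-1/2}).
\]
For large $N$, the normalization of $W$ is therefore a homogeneous sum with an admissible kernel that has fourth moment $2$ and is not semicircular.
\end{proof}

\section{Conclusion and Future Directions}\label{sec:open}

For laws with vanishing third moment, we have found the exact kurtosis condition for the fourth moment theorem to hold for quadratic forms, and for it to hold at all orders simultaneously. In the free setting we have found the threshold at every order.

Some questions remain. The first is the exact value of $r_d$ for $d\ge3$, and of the limit in Theorem \ref{thm:threshold}(3). By \eqref{eq:identity}, $r_d=1+2/d$ if and only if there are polynomials $Q\in\cQ_d$ for which both $\cD_Y$ and $\sum_{|T|\ge2}\Ex[\partial_TQ(\bm Y)^4]$ are arbitrarily small compared with $\cB_Y$. Hadamard matrices provide such polynomials for $d=2$, and we do not know whether they exist for any larger $d$. The second question concerns asymmetric two-point laws, to which Theorem \ref{thm:main}(1) never applies. Does every such law satisfy $\FMT(d)$ for large $d$? Finally, Theorem \ref{thm:free} does not address the boundary case $\varphi(U^4)=s_d$.

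\appendix

\section{Proofs of Technical Lemmas}\label{sec:appendix}

The first lemma is a standard form of hypercontractivity.

\begin{lemma}\label{lem:moments}
Let $q\ge2$. Let $(\zeta_i,\zeta_i')$, $i\le n$, be independent pairs of mean zero random variables with $\|\zeta_i\|_q,\|\zeta_i'\|_q\le K$ and $\|\zeta_i-\zeta_i'\|_q\le\varepsilon$. Then every homogeneous multilinear polynomial $F$ of degree at most $d$ satisfies
\[
\|F(\bm\zeta)\|_q\le C\|F\|,\qquad\|F(\bm\zeta)-F(\bm\zeta')\|_q\le C\varepsilon\|F\|,
\]
where $C$ depends only on $q$, $d$, and $K$.
\end{lemma}

\begin{proof}
We use induction on the degree, the case of degree $0$ being trivial. Write $F=\sum_ix_iF_i(x_1,\ldots,x_{i-1})$, so that $\sum_i\|F_i\|^2=\|F\|^2$. By the inequalities of Burkholder and Minkowski, any martingale difference sequence satisfies $\|\sum_i\Delta_i\|_q^2\le C_q\sum_i\|\Delta_i\|_q^2$.

For the first bound, take $\Delta_i=\zeta_iF_i(\bm\zeta)$, for which $\|\Delta_i\|_q\le K\|F_i(\bm\zeta)\|_q$. For the second, take $\Delta_i=\zeta_iF_i(\bm\zeta)-\zeta_i'F_i(\bm\zeta')$, for which
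\[
\|\Delta_i\|_q\le\varepsilon\|F_i(\bm\zeta)\|_q+K\|F_i(\bm\zeta)-F_i(\bm\zeta')\|_q .
\]
In both cases the induction hypothesis applies to $F_i$.
\end{proof}

The next lemma justifies the comment after Definition \ref{def:fmt}.

\begin{lemma}\label{lem:ui}
The family $\{Q(\bm X)^4:Q\in\cQ_d\}$ is uniformly integrable. In particular, if $Q_n\in\cQ_d$ and $Q_n(\bm X)\stackrel{D}{\to}N(0,1)$, then $\kappa(Q_n)\to0$.
\end{lemma}

\begin{proof}
Let $X_i^M=X_i\bm1\{|X_i|\le M\}-\Ex[X\bm1\{|X|\le M\}]$. Then $\|X_i-X_i^M\|_4\to0$ as $M\to\infty$. By Lemma \ref{lem:moments}, $\sup_Q\|Q(\bm X)-Q(\bm X^M)\|_4\to0$. By the same lemma, $\sup_Q\|Q(\bm X^M)\|_8<\infty$ for each fixed $M$. These two facts imply uniform integrability.
\end{proof}

The last lemma is a version of the quantitative de Jong theorem of D\"obler and Peccati \cite{DP17}. We include the short proof.

\begin{lemma}\label{lem:stein}
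For every $Q\in\cQ_d$,
\[
d_W(Q(\bm X),Z)\lesssim|\kappa(Q)|^{1/2}+\Big(\sum_iI_i^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Evaluate all polynomials at $\bm X$. By Stein's method \cite[Chapter 2]{CGS}, it suffices to bound $|\Ex[\psi'(Q)-Q\psi(Q)]|$ for functions $\psi$ such that $|\psi'|\le1$ and $\psi'$ is $2$-Lipschitz. Recall that $Q=A_i+X_iB_i$, with $(A_i,B_i)$ independent of $X_i$. Taylor's formula at $A_i$ gives
\[
\big|\Ex[X_iB_i\psi(Q)]-\Ex[B_i^2\psi'(A_i)]\big|\le\Ex[|X|^3]\,\Ex[|B_i|^3].
\]
Since $\Ex[X_iB_i^2\psi'(A_i)]=0$ and $|\psi'(Q)-\psi'(A_i)|\le2|X_iB_i|$, we also have
\[
\big|\Ex[B_i^2(1+\tfrac\gamma2X_i)\psi'(Q)]-\Ex[B_i^2\psi'(A_i)]\big|\le(2+|\gamma|)\,\Ex[|B_i|^3].
\]
Sum over $i$, and use $\sum_iX_iB_i=dQ$ and the definition of $\Gamma$ in \eqref{eq:DB}. This yields
\[
d\,\big|\Ex[\psi'(Q)-Q\psi(Q)]\big|\le\Ex[|\Gamma-d|]+C\sum_i\Ex[|B_i|^3].
\]
By the Cauchy--Schwarz inequality, $\sum_i\Ex[|B_i|^3]\le(d\,\cB_X)^{1/2}$. By Lemma \ref{lem:spectral},
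\[
\Ex[|\Gamma-d|]^2\le\tfrac d2\,\cD_X\lesssim|\kappa(Q)|+\cB_X .
\]
Finally, $\cB_X\lesssim\sum_iI_i^2$ by Lemma \ref{lem:moments}.
\end{proof}

\end{document}
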